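\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\R\mathrm{P}}
\newcommand{\CP}{\C\mathrm{P}}

\title{The eccentricity of a projective transformation\\ as a ratio of distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Born, B\"ucking, and Springborn showed that the level curves of the
  dilatation of a non-affine real projective transformation make up a
  hyperbolic pencil of circles, whose image is again such a pencil. We
  give a simpler proof. Written in terms of the image point, the
  eccentricity is visibly the ratio of the distances to two points.
  This description also shows, without complex projective geometry,
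  that no circle outside the pencil has a circle as its image.

  \bigskip\noindent
  30C62, 51N15
\end{abstract}

\section{Overview and background}
\label{sec:overview}

A projective transformation of the plane takes infinitesimal circles to
infinitesimal ellipses, and its dilatation records their shape. This
note concerns the main theorem of Born, B\"ucking, and
Springborn~\cite{BBS}: unless the transformation is affine, the curves
of constant dilatation are the circles of a hyperbolic pencil. After
fixing notation in Section~\ref{sec:prelim}, we give a short proof in
Section~\ref{sec:main} (Theorem~\ref{thm:pencil}). We also reprove the
companion result on circles whose images are circles
(Theorem~\ref{thm:circles}). In~\cite{BBS}, the two theorems serve to
compare interpolation schemes for discretely conformally equivalent
triangulations.

The proof in~\cite{BBS}, which is the only earlier one we know, expands
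the Beltrami coefficient $\mu_f$ in terms of $z$ and $\bar z$ and
rewrites its modulus as that of a fractional linear function of $z$. It
then shows that this function is not constant by means of a determinant
identity, whose verification is described as tedious and omitted. The
authors ask for a more conceptual proof. For the companion result they
use a separate argument with pencils of conics in~$\CP^2$.

Our argument is to express $\mu_f(z)$ in terms of $f(z)$. Multiplying
$f$ by its denominator makes it affine. By the product rule, both
Wirtinger derivatives are therefore complex affine functions of $f(z)$,
up to a common factor. Their slopes have equal modulus because the
denominator is real. So $|\mu_f(z)|$ is the ratio of the distances from
$f(z)$ to two points, and these points differ because $df$ is
invertible. Nothing has to be expanded, and no determinant identity is
needed.

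Several ingredients are known. The complex notation~\eqref{eq:f} for a
projective map and the use of the symmetry between $f$ and $f^{-1}$ are
taken from~\cite{BBS}. Writing the real Jacobian matrix of a projective
map in terms of the image point is customary in computer vision; see,
for example, \cite[equation~(1)]{BK}. The two limit points of the
pencil, where $f$ preserves the size of angles, are classical. They are
the \emph{foci} of Smith~\cite{Smith}, the \emph{isocenters} of
photogrammetry~\cite{Eves}, and the \emph{conformal points} of computer
vision~\cite[Section~3]{Hartley}. (We cite Smith's memoir from memory
and have not checked how much it says about the pencil itself.) Our
contribution is only the derivation, which assumes no result of these
papers.

\section{Eccentricity and hyperbolic pencils}
\label{sec:prelim}

This section collects the standard facts that we need. Let $f$ be a
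diffeomorphism between open subsets of $\C$, not necessarily
orientation preserving. Its derivative at a point is the real linear
map
\begin{equation*}
  v\mapsto \alpha v+\beta\bar v,
  \qquad\text{where}\quad \alpha=f_z,\quad \beta=f_{\bar z}.
\end{equation*}
The \emph{Beltrami coefficient} is $\mu_f=\beta/\alpha$, and the
\emph{eccentricity} is $|\mu_f|\in[0,\infty]$. The signed
\emph{dilatation} $D_f=(|\alpha|+|\beta|)/(|\alpha|-|\beta|)$ has the
same contour lines as $|\mu_f|$. The derivative has determinant
$J=|\alpha|^2-|\beta|^2\neq 0$ and inverse
$v\mapsto(\bar\alpha v-\beta\bar v)/J$, so
\begin{equation}
  \label{eq:inverse}
  |\mu_f(z)|=|\mu_{f^{-1}}(f(z))|\neq 1 .
\end{equation}

The \emph{hyperbolic pencil} with \emph{limit points} $P\neq Q$
consists of the circles of Apollonius
\begin{equation*}
  C_k:\quad \frac{|z-P|}{|z-Q|}=k,\qquad 0\leq k\leq\infty
\end{equation*}
(see, for example, \cite[Chapter~3]{Ahlfors}). The members $C_0$ and
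$C_\infty$ are the points $P$ and $Q$, the member $C_1$ is their
perpendicular bisector, and all others are proper circles. The M\"obius
transformation $z\mapsto(z-P)/(z-Q)$ takes $C_k$ to the circle of
radius $k$ around $0$. Following~\cite{BBS}, we call this radius an
\emph{affine parameter} of the family. (The equation
$|z-P|^2-k^2|z-Q|^2=0$ depends affinely on $k^2$.) In the projective
plane, the homogeneous form of this equation adds the line at infinity
to $C_1$ and leaves the other members unchanged.

\section{Eccentricity of a projective map, and circles with circular images}
\label{sec:main}

We view the real projective plane as $\RP^2=\C\cup\ell_\infty$. Let $f$
be a projective transformation that is not affine, so that
\begin{equation*}
  \ell=f^{-1}(\ell_\infty)\quad\text{and}\quad \ell'=f(\ell_\infty)
\end{equation*}
are ordinary lines and $f:\C\setminus\ell\to\C\setminus\ell'$ is a
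diffeomorphism. The real and imaginary parts of $f$ are quotients of
real affine functions with a common, non-constant denominator. In other
words,
\begin{equation}
  \label{eq:f}
  f=\frac{N}{R},\qquad
  N=az+b\bar z+c,\qquad
  R=pz+\bar p\bar z+q,
\end{equation}
with $a,b,c,p\in\C$, $q\in\R$, and $p\neq0$.

\begin{theorem}[{\cite[Theorem~3.1]{BBS}}]
  \label{thm:pencil}
  For every non-affine projective transformation $f$, there are points
  $P\neq Q$ and $P'\neq Q'$ in $\C$ such that
  \begin{equation}
    \label{eq:ratio}
    |\mu_f(z)|=\frac{|f(z)-P'|}{|f(z)-Q'|}=\frac{|z-P|}{|z-Q|}
    \qquad\text{for all } z\in\C\setminus\ell .
  \end{equation}
  With $|\mu_f|$ extended continuously to $\C$, the following hold.
  \begin{enumerate}
  \item[(i)] The contour lines of $|\mu_f|$ are the members $C_k$ of
    the hyperbolic pencil with limit points $P$, $Q$.
  \item[(ii)] The eccentricity $|\mu_f|$ is the affine parameter $k$ of
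    this pencil. It equals $0$ and $\infty$ at the two point circles,
    and it equals $1$ exactly on $\ell$.
  \item[(iii)] The image of $C_k$ under $f$ is the member $C'_k$ of the
    hyperbolic pencil with limit points $P'$, $Q'$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Put $P'=b/\bar p$ and $Q'=a/p$. Differentiating $Rf=N$ gives
  \begin{equation*}
    Rf_{\bar z}=b-\bar pf=\bar p\,(P'-f),\qquad
    Rf_{z}=a-pf=p\,(Q'-f).
  \end{equation*}
  Dividing and taking absolute values yields the first equality
  in~\eqref{eq:ratio}, and $P'\neq Q'$ because $|\mu_f|\neq1$ on
  $\C\setminus\ell$. The same statement for $f^{-1}$ provides points
  $P\neq Q$ with $|\mu_{f^{-1}}(f(z))|=|z-P|/|z-Q|$.
  By~\eqref{eq:inverse}, this proves~\eqref{eq:ratio}, and hence~(i).

  As $z$ approaches a finite point of $\ell$, we have
  $|f(z)|\to\infty$, so the middle term of~\eqref{eq:ratio} tends
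  to~$1$. The line $\ell$ is therefore the perpendicular bisector of
  $P$ and $Q$, which completes~(ii). By symmetry, $\ell'$ is the
  perpendicular bisector of $P'$ and $Q'$.

  Finally, \eqref{eq:ratio} says that the bijection
  $f:\C\setminus\ell\to\C\setminus\ell'$ takes $C_k$ onto $C'_k$ for
  every $k\neq1$. The remaining member $C_1=\ell\cup\ell_\infty$ goes
  to $\ell_\infty\cup\ell'=C'_1$. This is~(iii).
\end{proof}

\begin{corollary}[{\cite[Corollary~3.2]{BBS}}]
  On a closed triangular region $T\subset\C\setminus\ell$ where $f$
  preserves orientation, $|\mu_f|$ is largest at a vertex.
\end{corollary}

To see this, let $k<1$ be the largest of the three values at the
vertices. By~\eqref{eq:ratio}, the set $\{|\mu_f|\leq k\}$ is a disk.
It contains the vertices, so it contains $T$.

\begin{remark}
  The limit points $P'$, $Q'$ can be read off from~\eqref{eq:f} by
  dividing the coefficients of $\bar z$ and of $z$, respectively. For
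  example, the involution
  \begin{equation*}
    f(x+iy)=\frac{1+iy}{x}=\frac{z-\bar z+2}{z+\bar z}
  \end{equation*}
  has $P=P'=-1$ and $Q=Q'=1$, so $|\mu_f(z)|=|z+1|/|z-1|$.
\end{remark}

Can a circle outside the pencil have a circle as its image? With the
formulas for $P'$ and $Q'$ at hand, a single coefficient decides this.
From now on, ``circle'' means a circle of positive finite radius.

\begin{theorem}[{\cite[Theorem~3.4]{BBS}}]
  \label{thm:circles}
  A non-affine projective transformation $f$ takes a circle $C$ to a
  circle if and only if $C$ belongs to the pencil of contour lines
  of~$|\mu_f|$.
\end{theorem}

\begin{proof}
  The condition is sufficient by Theorem~\ref{thm:pencil}~(iii).
  Conversely, suppose $f(C)$ is a circle. Adding a constant to $f$ does
  not change $\mu_f$, so we may assume that $f(C)$ is the circle
  $|w|=r$. The polynomial $N\overline N-r^2R^2$ has degree at most two
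  and vanishes on $C$. Hence it is a constant multiple of the equation
  of $C$, and so it has no $z^2$ term:
  \begin{equation*}
    a\bar b-r^2p^2=0,
    \qquad\text{that is,}\qquad
    Q'\,\overline{P'}=r^2 .
  \end{equation*}
  Thus $P'$ and $Q'$ are inverse points with respect to $f(C)$. For
  $w\in f(C)$ we have $w\bar w=r^2$ and therefore
  \begin{equation*}
    \overline{P'}\,(w-Q')=w\,\overline{(P'-w)} .
  \end{equation*}
  Taking absolute values shows that the circle $f(C)$ lies in $C'_k$
  for $k=|P'|/r$. So it equals $C'_k$, and $C=C_k$.
\end{proof}

\end{document}
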